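\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\Rf}{\mathfrak{R}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\sfr}{\mathfrak{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Analytic R-groups and coinvariant algebras]
{Analytic R-groups of affine Hecke algebras and coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
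\tableofcontents

\section{Introduction}
Let $\cH$ be the affine Hecke algebra of an arbitrary based root datum, with
arbitrary positive parameters. Its irreducible tempered modules are the summands
of certain unitary induced representations $\pi(\xi)$. Here $\xi=(P,\delta,t)$,
where $P$ is a set of simple roots, $\delta$ is a discrete series representation
of the corresponding semisimple algebra $\cH_P$, and $t$ is a unitary twist. A
finite groupoid $\cW$ acts on the space $\Xi_u$ of these data, and each arrow $g$
comes with a normalized intertwining operator $\pi(g,\xi)$ from $\pi(\xi)$ to
$\pi(g\xi)$ (see \cite{O}).

Delorme and Opdam \cite{DO2} determined how $\pi(\xi)$ decomposes. The zeros of
the Plancherel density single out a reflection subgroup $\cW^m_{\xi,\xi}$ of the
isotropy group $\cW_{\xi,\xi}$, with a complement $\Rf_\xi$ called the $R$-group.
Their main result \cite[Theorem 5.5]{DO2} identifies the commutant of $\pi(\xi)$
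with a twisted group algebra of $\Rf_\xi$, and thereby parameterizes the
irreducible summands of $\pi(\xi)$. The aim of this article is to give a short
proof of that result in its full generality. It appears below as Theorem
\ref{thm:main}.

The model for the theorem is the dimension theorem of Knapp and Stein \cite{KS}
for real groups, carried over to $p$-adic groups by Silberger \cite{S} and to
their covers by Luo \cite{Luo}. The proofs of these theorems that are known to us
bound the commutant from above by Harish-Chandra's completeness theorem, according
to which the normalized intertwining operators span it. For $\cH$, completeness
\cite[Corollary 5.4]{DO1} is derived from the Fourier isomorphism for the Schwartz
algebra $\cS$, the main theorem of \cite{DO1}. In \cite{DO2} that theorem is
applied a second time to construct the reflections in $\cW^m_{\xi,\xi}$. Linear
independence is then obtained from Lusztig's first reduction theorem, the
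computation of constant terms, and the regularity of certain spectral projections.

We use none of these tools to compute the commutant, and we obtain completeness as
a consequence. The main step is to replace the inducing module by an infinitesimal
deformation $\sigma$ of it, over the coinvariant algebra of $\cW^m_{\xi,\xi}$. An
average of intertwining operators shows that the induced module $i(\sigma)$ is a
direct sum of $|\cW^m_{\xi,\xi}|$ copies of $\pi(\xi)$. Yet $\sigma$ has only one
irreducible quotient, so Bruhat's elementary bound for intertwining numbers is not
affected by the deformation. Therefore
\[
|\cW^m_{\xi,\xi}|\cdot\dim\End_\cH(\pi(\xi))
=\dim\Hom_\cH(i(\sigma),\pi(\xi))\leq|\cW_{\xi,\xi}|,
\]
which is the sharp upper bound. The rest follows from the fact that the leading
coefficient of $\pi(g,\xi)$ is the inverse of a partial $c$-function. Where it
vanishes we find the reflections, and since it does not vanish for $g\in\Rf_\xi$
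we get linear independence.

Several ingredients have a history. Lemma \ref{lem:bruhat} is a Hecke algebra form
of Bruhat's bound, as one derives it from the geometric lemma of \cite{BZ} and
\cite{Ca}. Proving linear independence by triangularity is an idea known for
$p$-adic groups, see Ban \cite{Ba} and compare Keys \cite{Ke}. The proof of Theorem
\ref{thm:mirror} is a variant of the classical analysis of Jacquet modules in
corank one (cf.\ \cite[Section IV.1]{Wa}), arranged so that no reduction to corank
one is needed. Our averaging is the usual device for trivializing a $1$-cocycle of
a finite group. An average of constant terms over $\cW^m_{\xi,\xi}$ occurs in
\cite[Proposition 5.1]{DO2}, and Opdam and Solleveld \cite{OS} pass to the quotient
by this group in their computation of extensions, with the $R$-group theorem as an
input. We have not found the displayed count in the literature.

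Section \ref{sec:hecke} and Subsections \ref{sub:data} and \ref{sub:int} set up the
objects in the statement. The results about $\cH$ quoted there are the Bernstein
presentation with its intertwining elements, Casselman's criterion, and the basic
properties of $\pi(\xi)$ and $\pi(g,\xi)$ from \cite{O}. The proof itself starts in
Subsection \ref{sub:lead}. Two results of \cite{DO1} are cited at its very end, only
to express ``summand of $\pi(\xi)$'' in terms of central characters of $\cS$, as
is done in \cite{DO2}.

\section{Affine Hecke algebras}\label{sec:hecke}
We follow the conventions of \cite{DO2}; proofs of the facts recalled in this
section can be found in \cite{Lu} and \cite{O}. Fix a based root datum
$(X,Y,R_0,R_0^\vee,F_0)$ with finite Weyl group $W_0$, and a positive label
function $q$. Put $\af=Y\otimes\R$ and $T=\Hom(X,\C^\times)$, and give $\af$ a
$W_0$-invariant inner product.

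\subsection{Bernstein presentation and parabolic subalgebras}
The algebra $\cH$ has a basis $N_w\theta_x$ ($w\in W_0$, $x\in X$). The $N_w$ span
the Hecke algebra of $W_0$: we have $N_yN_w=N_{yw}$ when lengths add, and
$(N_s+q(s)^{-1/2})(N_s-q(s)^{1/2})=0$ for a simple reflection $s$. The $\theta_x$
span a subalgebra $\cA=\C[X]$, the ring of regular functions on $T$. The cross
relations give $\theta_xN_s-N_s\theta_{s(x)}\in\cA$, and hence, by induction on
the length,
\begin{equation}\label{eq:tri}
\theta_xN_w\in N_w\theta_{w^{-1}(x)}+\sum_{l(y)<l(w)}N_y\cA .
\end{equation}

For $P\subset F_0$ let $R_P=R_0\cap\R P$, with Weyl group $W_P$, and let
$W^P=\{w\in W_0\mid w(P)\subset R_{0,+}\}$ be the set of shortest representatives
of $W_0/W_P$. We have $\af=\af^P\oplus\af_P$ with $\af^P=P^\perp$ and
$\af_P=\R P^\vee$. The subalgebra $\cH^P=\bigoplus_{w\in W_P}N_w\cA$ has center
$\cA^{W_P}$, and $\cH=\bigoplus_{w\in W^P}N_w\cH^P$.

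Let $Z_P\subset X$ be the lattice orthogonal to $P^\vee$. Its restriction to
$\af^P$ spans the dual of $\af^P$. The $\theta_x$ with $x\in Z_P$ are central in
$\cH^P$, and setting them equal to $1$ gives the semisimple affine Hecke algebra
$\cH_P$. Let $T^P=\exp(\af^P_\C)\subset T$, with compact form $T^P_u$. Each
$t\in T^P$ defines an automorphism $\psi_t:N_w\theta_x\mapsto t(x)N_w\theta_x$ of
$\cH^P$. It descends to $\cH_P$ if $t$ lies in the finite group
$K_P=\{t\in T^P\mid t(Z_P)=1\}$.

\subsection{Intertwining elements}
Let $R_1$ be obtained from $R_0$ by doubling the roots $\alpha$ with
$\alpha^\vee\in 2Y$. In terms of the root labels of $q$, Macdonald's $c$-function
for $\alpha\in R_1$ is
\[
c_\alpha=\frac{m_\alpha}{1-\theta_{-\alpha}},\qquad
m_\alpha=(1+q_{\alpha^\vee}^{-1/2}\theta_{-\alpha/2})
(1-q_{\alpha^\vee}^{-1/2}q_{2\alpha^\vee}^{-1}\theta_{-\alpha/2})\in\cA .
\]
Here $q_{2\alpha^\vee}=1$ if $\alpha/2\notin R_0$, and then
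$m_\alpha=1-q_{\alpha^\vee}^{-1}\theta_{-\alpha}$. For a simple root $\alpha$ of
$R_1$ and $s=s_\alpha$, the normalized intertwining element is
\[
\iota^0_s=q(s)^{-1/2}c_\alpha^{-1}(N_s+q(s)^{-1/2})-1 .
\]
It lies in the extension of $\cH$ by the quotient field of its center. By
\cite[Lemma 4.1]{O}, $s\mapsto\iota_s^0$ extends to a homomorphism
$w\mapsto\iota^0_w$ on $W_0$, and $\iota^0_w\theta_x=\theta_{w(x)}\iota_w^0$.

Put $I(w)=\{\beta\in R_{1,+}\mid w\beta<0\}$. Clearing denominators gives
\begin{equation}\label{eq:j}
j_w:=\iota^0_w\prod_{\beta\in I(w)}m_{-\beta}\ \in\
q(w)^{-1/2}N_w\prod_{\beta\in I(w)}(1-\theta_\beta)+\sum_{l(y)<l(w)}N_y\cA .
\end{equation}
Indeed, for $w=s=s_\alpha$ simple this follows from $j_s=m_\alpha\iota_s^0$ and
(\ref{eq:tri}). If $l(ws)>l(w)$ then $I(ws)=\{\alpha\}\sqcup sI(w)$, so
$j_{ws}=j_wj_s$, and (\ref{eq:tri}) gives the induction step.

\section{Induction and intertwining operators}
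\subsection{The groupoid of standard induction data}\label{sub:data}
A representation $(\sigma,V_\sigma)$ of $\cH^P$ induces a representation
$i(\sigma)$ of $\cH$ on
\[
\cH\otimes_{\cH^P}V_\sigma=\bigoplus_{w\in W^P}N_w\otimes V_\sigma .
\]
Let $\Xi$ be the set of triples $\xi=(P,\delta,t)$, where $P\subset F_0$,
$t\in T^P$, and $\delta$ belongs to a fixed set of representatives of the
(irreducible) discrete series of $\cH_P$. Its component $\Xi_{(P,\delta)}$ is a copy
of $T^P$. A subscript $u$ indicates the condition $t\in T^P_u$. We lift $\delta$ to
$\cH^P$ and put $\delta_t=\delta\circ\psi_t$ and $\pi(\xi)=i(\delta_t)$. The space
$V_\xi$ of $\pi(\xi)$ does not depend on $t$, and the operators $\pi(\xi,h)$,
$h\in\cH$, are regular in $t$.

For $\xi\in\Xi_u$ the representation $\pi(\xi)$ is unitary and tempered
\cite[Propositions 4.19, 4.20]{O}. Moreover, Casselman's criterion
\cite[Lemma 2.22]{O} says that every $\cA$-weight $\lambda\in T$ of $\delta_t$
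satisfies
\begin{equation}\label{eq:cas}
\log|\lambda|=-\sum_{\alpha\in P}d_\alpha\alpha^\vee
\quad\text{with all }d_\alpha>0 .
\end{equation}

An element $u$ of $\Wf_{P,Q}=\{u\in W_0\mid u(P)=Q\}$ defines isomorphisms
$\psi_u:\cH^P\to\cH^Q$ and $\psi_u:\cH_P\to\cH_Q$ by
$N_w\theta_x\mapsto N_{uwu^{-1}}\theta_{u(x)}$. The groupoid $\cW$ has arrows
$\cW_{P,Q}=K_Q\times\Wf_{P,Q}$ from $P$ to $Q$, composed as in a semidirect product.
For $g=k\times u$ we write $\bar g=u$ and $\psi_g=\psi_k\psi_u$. Then $\cW$ acts on
$\Xi$ by
\[
g(P,\delta,t)=(Q,\delta^g,k\,u(t)),\qquad\delta^g\simeq\delta\circ\psi_g^{-1}.
\]
We put $\cW_{\xi,\eta}=\{g\mid g\xi=\eta\}$. For $\xi=(P,\delta,t)$ and
$\eta=(Q,\delta',t')$, the map $g\mapsto\bar g$ is a bijection
\begin{equation}\label{eq:arrows}
\cW_{\xi,\eta}\longrightarrow
\{u\in\Wf_{P,Q}\mid\delta_t\simeq\delta'_{t'}\circ\psi_u\}.
\end{equation}
To see this, note that $u$ forces $k=t'u(t)^{-1}$. If
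$\delta_t\simeq\delta'_{t'}\circ\psi_u$, the action of the $\theta_x$ with
$x\in Z_P$ shows that $k\in K_Q$. For $k\in K_Q$ we have
$\delta'_{t'}\circ\psi_u=(\delta'\circ\psi_k\psi_u)_t$, which is equivalent to
$\delta_t$ exactly when $\delta'=\delta^{k\times u}$.

In particular \emph{$\cW_{\xi,\xi}$ acts faithfully on $\af^P$} through
$g\mapsto\bar g$. For if $\bar g$ fixes $\af^P$ pointwise then $\bar g\in W_P$, and
$\bar g(P)=P$ gives $\bar g=1$. With the notation $\xi_z=(P,\delta,t\exp z)$ for
$z\in\af^P_\C$, we have
\begin{equation}\label{eq:lin}
g\xi_z=\xi_{gz}\qquad(g\in\cW_{\xi,\xi}).
\end{equation}

\subsection{The $c$-function and the normalized operators}\label{sub:int}
Among the nonzero restrictions of $R_0$ to $\af^P$, keep the shortest one on each
ray, and call the resulting set $R^P$. Let $R^P_+$ consist of those which come from
positive roots. Equivalently, they are positive on the cone
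$\af^{P,+}\subset\af^P$ where all roots of $F_0\setminus P$ are positive. For
$a\in R^P$ let $R_1(a)$ be the set of roots in $R_1$ which restrict to a positive
multiple of $a$. This set is $W_P$-stable. If $u\in\Wf_{P,Q}$ then
$uR_1(a)=R_1(ua)$, and $u$ preserves the signs of the roots in $\R P$. Hence
\begin{equation}\label{eq:inv}
I(u)=\bigsqcup_{a\in R^P_+,\ ua<0}R_1(a).
\end{equation}

Let $\xi=(P,\delta,t)$, and let $W_Pr$ be the central character of $\delta$, so that
$W_Prt$ is that of $\delta_t$. Define
\[
c_a(\xi)=\prod_{\alpha\in R_1(a)}c_\alpha(rt),\qquad
c(\xi)=\prod_{a\in R^P_+}c_a(\xi).
\]
Then $c_a$ is a nonzero rational function of $t$. It is invariant under the
codimension one subtorus $T^a\subset T^P$ with Lie algebra $(\ker a)_\C$. We have
\begin{equation}\label{eq:sym}
c_{\bar ga}(g\xi)=c_a(\xi),\qquad\text{and}\qquad
c_{-a}=\overline{c_a}\ \text{ on }\Xi_{(P,\delta),u}
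\end{equation}
(cf.\ \cite[Proposition 9.8]{DO1}). The first identity holds because the inducing
module of $g\xi$ has central character $\bar g(W_Prt)$. The second holds because
$c_\alpha$ has real coefficients and $\overline{r}^{\,-1}\in W_Pr$, the
representation $\delta$ being unitary. On each component of $\Xi_u$, the Plancherel
density is a constant multiple of $\nu=|c|^{-2}$.

For $g\in\cW_{P,Q}$ choose a unitary isomorphism $\tilde\delta_g$ from
$\delta\circ\psi_g^{-1}$ to $\delta^g$, and put $w=\bar g^{-1}$. The normalized
intertwining operator $\pi(g,\xi):V_\xi\to V_{g\xi}$ is given for generic $t$ by
\begin{equation}\label{eq:def}
\pi(g,\xi)(h\otimes v)=h\,\iota^0_w\otimes\tilde\delta_gv
=\prod_{\beta\in I(w)}m_{-\beta}(\bar g(rt))^{-1}\cdot
h\,j_w\otimes\tilde\delta_gv .
\end{equation}
Here we use that $I(w)$ is $W_Q$-stable by (\ref{eq:inv}), so that the denominator
$\prod m_{-\beta}$ is central in $\cH^Q$ and acts on the inducing module by a scalar.

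\begin{thm}[{\cite[Theorem 4.33, Corollary 4.34]{O}, \cite[Theorem 3.14]{DO1}}]
\label{thm:int}
The rational family $\pi(g,\xi)$ is regular on a neighborhood of
$\Xi_{(P,\delta),u}$ in $\Xi_{(P,\delta)}$, where it intertwines $\pi(\xi)$ with
$\pi(g\xi)$. It is unitary for $\xi\in\Xi_u$. For composable arrows,
\begin{equation}\label{eq:coc}
\pi(g',g\xi)\,\pi(g,\xi)=\gamma(g',g)\,\pi(g'g,\xi),
\end{equation}
where $\gamma(g',g)\in\mathrm{U}(1)$ depends on $(P,\delta)$ but not on $t$.
\end{thm}

\subsection{Leading terms}\label{sub:lead}
Order each set $W^Q$ totally, with shorter elements before longer ones. Let $\sigma$
and $\tau$ be representations of $\cH^P$ and $\cH^Q$. An $\cH$-homomorphism
$\phi:i(\sigma)\to i(\tau)$ is determined by its \emph{coefficients}
$\phi_w:V_\sigma\to V_\tau$, defined by
\[
\phi(1\otimes v)=\sum_{w\in W^Q}N_w\otimes\phi_w(v).
\]
If $\phi\neq0$, the last $w$ with $\phi_w\neq0$ is the \emph{leading index} of
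$\phi$. Observe that $N_y\cA\otimes V_\tau\subset N_{y'}\otimes V_\tau$ for
$y\in W_0$, where $y'$ is the shortest element of $yW_Q$.

\begin{lem}\label{lem:bruhat}
Let $\xi=(P,\delta,t)$ and $\eta=(Q,\delta',t')$ be in $\Xi_u$, with $|P|=|Q|$. Let
$\sigma$ be a finite dimensional representation of $\cH^P$ such that
\begin{equation}\label{eq:thick}
\text{all irreducible subquotients of $\sigma$ are equivalent to $\delta_t$, and }
\dim\Hom_{\cH^P}(\sigma,\delta_t)=1 .
\end{equation}
\begin{enumerate}
\item[(i)] The leading index of a nonzero $\phi\in\Hom_\cH(i(\sigma),\pi(\eta))$
equals $\bar g^{-1}$ for some $g\in\cW_{\xi,\eta}$.
\item[(ii)] The dimension of a subspace $E\subset\Hom_\cH(i(\sigma),\pi(\eta))$ is at
most the number of leading indices which occur in $E$. In particular
$\dim\Hom_\cH(i(\sigma),\pi(\eta))\leq|\cW_{\xi,\eta}|$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\tau=\delta'_{t'}$ and let $w$ be the leading index of $\phi$. We compare the
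$N_w$-components of the identity
$\phi(1\otimes\sigma(h)v)=h\,\phi(1\otimes v)$, $h\in\cH^P$. For $h=\theta_x$,
formula (\ref{eq:tri}) gives
\[
\phi_w\,\sigma(\theta_x)=\tau(\theta_{w^{-1}(x)})\,\phi_w .
\]
So $\tau$ has a weight $\lambda$ such that $w\lambda$ is a weight of $\sigma$, hence
of $\delta_t$. Applying (\ref{eq:cas}) to both weights, we find that
$\sum_{\beta\in Q}d_\beta\,w(\beta^\vee)\in\af_P$ with all $d_\beta>0$. The coroots
$w(\beta^\vee)$ are positive, so none of them involves a simple coroot outside
$P^\vee$. Thus $w(Q)\subset R_{P,+}$. Since $|P|=|Q|$ we get $w(R_Q)=R_P$. Then $w(Q)$
is a basis of $R_P$ made of positive roots, which means that $w(Q)=P$.

Next take $h=N_s$ with $s\in W_P$ a simple reflection. Then $s'=w^{-1}sw$ is a simple
reflection of $W_Q$, and $N_sN_w=N_wN_{s'}$. For $y\in W^Q\setminus\{w\}$ we have
$N_sN_y\in\C N_y+\C N_{sy}$, and neither $y$ nor $sy$ lies in $wW_Q=W_Pw$. Hence
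$\phi_w\sigma(N_s)=\tau(N_{s'})\phi_w$. Altogether,
\[
0\neq\phi_w\in\Hom_{\cH^P}(\sigma,\tau\circ\psi_{w^{-1}}).
\]
By (\ref{eq:thick}) we must have $\tau\circ\psi_{w^{-1}}\simeq\delta_t$, and this space
of homomorphisms is a line. Now (i) follows from (\ref{eq:arrows}). For (ii), filter
$E$ by the leading index. The successive quotient at $w$ is zero unless $w$ occurs as a
leading index in $E$, and in that case $\phi\mapsto\phi_w$ embeds it in a line.
\end{proof}

\begin{lem}\label{lem:lead}
Let $\xi\in\Xi_{(P,\delta)}$, $g\in\cW_{P,Q}$ and $w=\bar g^{-1}$. Then
$\pi(g,\xi)_y=0$ for all $y\neq w$ with $l(y)\geq l(w)$, and
\[
\pi(g,\xi)_w=q(w)^{-1/2}\prod_{a\in R^P_+,\ \bar ga<0}c_a(\xi)^{-1}\cdot\tilde\delta_g ,
\]
as rational functions of $\xi$.
\end{lem}
\begin{proof}
Substitute (\ref{eq:j}) in (\ref{eq:def}). This gives the first assertion. As
$\prod_{\beta\in I(w)}(1-\theta_\beta)$ is central in $\cH^Q$, the coefficient at $w$ is
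$q(w)^{-1/2}\prod_{\beta\in I(w)}c_{-\beta}(\bar g(rt))^{-1}\tilde\delta_g$. Now use
$c_{-\beta}(\bar g(rt))=c_{-w\beta}(rt)$, the equality $-wI(w)=I(\bar g)$, and
(\ref{eq:inv}).
\end{proof}

Let $w^P$ be the longest element of $W^P$, that is, the product of the longest elements
of $W_0$ and $W_P$. It maps $P$ into $F_0$ and makes every $a\in R^P_+$ negative. Put
$g_P=1\times w^P\in\cW$. By Lemma \ref{lem:lead},
\begin{equation}\label{eq:long}
\pi(g_P,\xi)_{(w^P)^{-1}}=q(w^P)^{-1/2}\,c(\xi)^{-1}\,\tilde\delta_{g_P}.
\end{equation}

\begin{cor}\label{cor:reg}
Each $c_a^{-1}$ with $a\in R_+^P$ is regular at the points of $\Xi_{(P,\delta),u}$.
\end{cor}
\begin{proof}
The product $c^{-1}$ is regular there, by (\ref{eq:long}) and Theorem \ref{thm:int}.
The divisor of $c_a$ consists of cosets of $T^a$, and the tori $T^a$ ($a\in R^P_+$) are
distinct. So no pole of a factor is cancelled in the product.
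\end{proof}

\section{The analytic $R$-group}
By Corollary \ref{cor:reg}, the zero set of $\nu$ in $\Xi_{(P,\delta),u}$ is the union,
over $a\in R^P_+$, of the cosets of the compact torus $T^a_u$ on which $c_a^{-1}$
vanishes. These cosets are the \emph{mirrors} of \cite{DO2}. The definition of the
$R$-group rests on the following part of \cite[Theorem 4.3]{DO2}, which we deduce from
the two lemmas above.

\begin{thm}\label{thm:mirror}
Let $M\subset\Xi_{(P,\delta),u}$ be a mirror, a coset of $T^a_u$.
\begin{enumerate}
\item[(i)] Exactly one element $\sfr_M\neq1$ of $\cW_{P,P}$ fixes $M$ pointwise. It is an
involution, and it acts on $\af^P$ as the orthogonal reflection in $\ker a$.
\item[(ii)] The operator $\pi(\sfr_M,\xi)$ is scalar for every $\xi\in M$.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that for $\xi\in M$ \emph{the operators $\pi(g,\xi)$,
$g\in\cW_{\xi,\xi}$, are linearly dependent}. Let $E$ be the space of homomorphisms
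$\pi(\xi)\to\pi(g_P\xi)$ whose coefficient at $(w^P)^{-1}$ is zero. We have
$\cW_{\xi,g_P\xi}=g_P\cW_{\xi,\xi}$, and the leading index attached to $g_P$ cannot occur
in $E$. So Lemma \ref{lem:bruhat}, with $\sigma=\delta_t$, gives
$\dim E<|\cW_{\xi,\xi}|$. However, $\pi(g_Pg,\xi)\in E$ for every $g\in\cW_{\xi,\xi}$.
For $g=1$ this follows from (\ref{eq:long}), since $c^{-1}$ vanishes on $M$. For
$g\neq1$ it follows from Lemma \ref{lem:lead}, since $w^P\bar g\in W^P$ is shorter than
$w^P$. Composing with $\pi(g_P,\xi)^{-1}$ and using (\ref{eq:coc}) proves the claim.

Let $G\subset\cW_{P,P}$ be the pointwise stabilizer of $M$. Any other element of the
finite group $\cW_{P,P}$ fixes only a proper real analytic subset of the connected
manifold $M$. Hence $\cW_{\xi,\xi}=G$ for $\xi$ in a dense subset of $M$. It follows that
$G$ acts faithfully and orthogonally on $\af^P$, and by (\ref{eq:lin}) it fixes the
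hyperplane $\ker a$ pointwise. Thus $|G|\leq2$. Since $\pi(1,\xi)$ is a nonzero scalar,
the claim forces $G=\{1,\sfr_M\}$ with $\sfr_M\neq1$, and it forces $\pi(\sfr_M,\xi)$ to
be scalar on the dense subset. By continuity it is scalar on $M$.
\end{proof}

Fix $\xi=(P,\delta,t)\in\Xi_u$ and put
\[
R_{\xi,+}=\{a\in R^P_+\mid c_a^{-1}(\xi)=0\},\qquad R_\xi=R_{\xi,+}\cup-R_{\xi,+}.
\]
The mirrors through $\xi$ correspond to the elements of $R_{\xi,+}$. By (\ref{eq:sym})
the set $R_\xi$ is stable under $\cW_{\xi,\xi}$.

\begin{dfn}[{\cite[Section 4]{DO2}}]
Let $\cW^m_{\xi,\xi}$ be the group generated by the $\sfr_M$ with $\xi\in M$. The
$R$-group $\Rf_\xi$ is the stabilizer in $\cW_{\xi,\xi}$ of the chamber
$\{x\in\af^P\mid a(x)>0\text{ for all }a\in R_{\xi,+}\}$, or equivalently of the set
$R_{\xi,+}$.
\end{dfn}

The group $\cW_{\xi,\xi}$ permutes the hyperplanes $\ker a$ ($a\in R_\xi$), and
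$\cW^m_{\xi,\xi}$ is generated by the reflections in them. So $\cW^m_{\xi,\xi}$ is a
normal subgroup, and it is simply transitive on the chambers of this arrangement
\cite[Chapter V, \S3]{Bo}. Consequently
\begin{equation}\label{eq:semi}
\cW_{\xi,\xi}=\Rf_\xi\ltimes\cW^m_{\xi,\xi}.
\end{equation}

\section{The Knapp--Stein linear independence theorem}
Throughout this section $\xi=(P,\delta,t)\in\Xi_u$ is fixed, and we abbreviate
$\Gamma=\cW^m_{\xi,\xi}$. By Theorem \ref{thm:mirror}(ii) and (\ref{eq:coc}),
\begin{equation}\label{eq:scalar}
\pi(g,\xi)\text{ is a scalar for all }g\in\Gamma .
\end{equation}

\subsection{Deformation over the coinvariant algebra}
Let $C$ be the coinvariant algebra of $\Gamma$: the ring of polynomials on $\af^P_\C$,
modulo the ideal generated by the $\Gamma$-invariants without constant term. Since
$\Gamma$ is a finite reflection group, $\dim C=|\Gamma|$ by Chevalley's theorem
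\cite{Ch}. The algebra $C$ is graded, with a nilpotent maximal ideal $\mf$. Taylor
expansion therefore defines a ring homomorphism $f\mapsto[f]$ from holomorphic germs at
$0\in\af^P_\C$ onto $C$, and
\begin{equation}\label{eq:const}
[f]=f(0)\quad\text{if $f$ is $\Gamma$-invariant.}
\end{equation}
We apply this entrywise to germs with values in $\End(V)$, for a finite dimensional
space $V$. Then $[f]$ is an operator on $V\otimes C$.

Define a representation $\sigma$ of $\cH^P$ on $V_\delta\otimes C$ by
\[
\sigma(h)=[z\mapsto\delta_{t\exp z}(h)] .
\]

\begin{lem}\label{lem:top}
The representation $\sigma$ satisfies (\ref{eq:thick}).
\end{lem}
\begin{proof}
The submodules $V_\delta\otimes\mf^n$ filter $\sigma$, and the successive quotients are
sums of copies of $\delta_t$. For $x\in Z_P$, the element $\theta_x-t(x)$ annihilates
$\delta_t$, and it acts on $V_\delta\otimes C$ as multiplication by
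$t(x)[e^{\langle x,z\rangle}-1]$. These elements of $C$ generate $\mf$, because their
linear terms span the dual of $\af^P_\C$. Hence every homomorphism $\sigma\to\delta_t$
factors through $V_\delta\otimes C/\mf=\delta_t$, and Schur's lemma applies.
\end{proof}

\begin{prop}\label{prop:split}
The representation $i(\sigma)$ is a direct sum of $|\Gamma|$ copies of $\pi(\xi)$.
\end{prop}
\begin{proof}
The space of $i(\sigma)$ is $\bigoplus_{w\in W^P}N_w\otimes V_\delta\otimes C
=V_\xi\otimes C$. Expanding $hN_w$ in $\bigoplus_{y\in W^P}N_y\cH^P$, one sees that
$h\in\cH$ acts on it by $[z\mapsto\pi(\xi_z,h)]$.

For $g\in\Gamma$ and $z$ near $0$ put $A_g(z)=\pi(g,\xi)^{-1}\pi(g,\xi_z)$. This is
holomorphic in $z$, and $A_g(0)=1$. By (\ref{eq:scalar}) we have only divided by a
scalar, so Theorem \ref{thm:int} and (\ref{eq:lin}) give
\[
A_g(z)\,\pi(\xi_z,h)=\pi(\xi_{gz},h)\,A_g(z),\qquad
A_{g'}(gz)\,A_g(z)=A_{g'g}(z).
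\]
The factor $\gamma(g',g)$ has cancelled because it does not depend on $z$. Now let
\[
B(z)=|\Gamma|^{-1}\sum_{g\in\Gamma}A_g(z).
\]
Then $B(0)=1$, so $B(z)$ is invertible near $0$, and $B(gz)A_g(z)=B(z)$. It follows that
\[
B(gz)\,\pi(\xi_{gz},h)\,B(gz)^{-1}=B(z)\,\pi(\xi_z,h)\,B(z)^{-1}
\qquad(g\in\Gamma).
\]
So the right hand side is a $\Gamma$-invariant germ, with value $\pi(\xi,h)$ at $z=0$.
By (\ref{eq:const}),
\[
[B]\;i(\sigma)(h)\;[B]^{-1}=\pi(\xi,h)\otimes1_C\qquad(h\in\cH).\qedhere
\]
\end{proof}

\subsection{The commutant and the decomposition of $\pi(\xi)$}
\begin{thm}[{cf.\ \cite[Theorem 5.4]{DO2}}]\label{thm:basis}
The operators $\pi(\rf,\xi)$, $\rf\in\Rf_\xi$, form a basis of $\End_\cH(\pi(\xi))$.
\end{thm}
\begin{proof}
An element $\rf\in\Rf_\xi$ makes no element of $R_{\xi,+}$ negative. So the product in
Lemma \ref{lem:lead} is nonzero at $\xi$, and $\pi(\rf,\xi)$ has leading index
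$\bar\rf^{-1}$. These indices are distinct, hence the operators are linearly independent.

By Proposition \ref{prop:split}, Lemma \ref{lem:top} and Lemma \ref{lem:bruhat}(ii),
\[
|\Gamma|\cdot\dim\End_\cH(\pi(\xi))=\dim\Hom_\cH(i(\sigma),\pi(\xi))
\leq|\cW_{\xi,\xi}| .
\]
In view of (\ref{eq:semi}) this says that $\dim\End_\cH(\pi(\xi))\leq|\Rf_\xi|$.
\end{proof}

The last theorem is phrased in terms of the Schwartz completion $\cS$ of $\cH$, whose
irreducible representations are the irreducible tempered representations of $\cH$. The
center of $\cS$ is $C^\infty(\Xi_u)^\cW$, with $f$ acting on $\pi(\eta)$ by the scalar
$f(\eta)$ \cite[Corollary 5.5]{DO1}. Thus central characters of $\cS$ are $\cW$-orbits in
$\Xi_u$. Let $\hat\cS_{\cW\xi}$ be the set of classes of irreducible representations with
central character $\cW\xi$.

\begin{thm}[{cf.\ \cite[Theorem 5.5]{DO2}}]\label{thm:main}
Let $\xi\in\Xi_u$, and let $\gamma_\xi$ be the $2$-cocycle on $\cW_{\xi,\xi}$ defined by
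(\ref{eq:coc}). Write ${}^\gamma\C[\Rf_\xi]$ for the group algebra of $\Rf_\xi$ twisted by
the restriction of $\gamma_\xi$.
\begin{enumerate}
\item[(i)] Up to a coboundary, $\gamma_\xi$ is the pull-back of its restriction to
$\Rf_\xi$ along the projection $p:\cW_{\xi,\xi}\to\Rf_\xi$.
\item[(ii)] The assignment $\rf\mapsto\pi(\rf,\xi)$ defines an isomorphism of algebras
${}^\gamma\C[\Rf_\xi]\to\End_\cH(\pi(\xi))$.
\item[(iii)] Given this isomorphism, there is exactly one bijection $\rho\mapsto\pi_\rho$
from the classes of irreducible ${}^\gamma\C[\Rf_\xi]$-modules to $\hat\cS_{\cW\xi}$ for
which
\[
V_\xi\simeq\bigoplus_\rho\pi_\rho\otimes\rho
\]
as a bimodule over $\cS$ and ${}^\gamma\C[\Rf_\xi]^{op}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By (\ref{eq:scalar}) and Theorem \ref{thm:int} we have
$\pi(g,\xi)=b(g)\pi(p(g),\xi)$ for a function $b:\cW_{\xi,\xi}\to\mathrm{U}(1)$.
Substitution in (\ref{eq:coc}) yields
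\[
\gamma_\xi(g',g)=b(g')\,b(g)\,b(g'g)^{-1}\,\gamma_\xi(p(g'),p(g)).
\]

(ii) The map is multiplicative by (\ref{eq:coc}) and bijective by Theorem
\ref{thm:basis}.

(iii) Being unitary, $\pi(\xi)$ is completely reducible. By (ii) and the double commutant
theorem, $V_\xi\simeq\bigoplus_\rho\pi_\rho\otimes\rho$, where
\[
\pi_\rho=\Hom_{{}^\gamma\C[\Rf_\xi]}(\rho,V_\xi)
\]
runs exactly once through the classes of irreducible summands of $\pi(\xi)$. Any
decomposition of this shape forces the formula for $\pi_\rho$, which gives uniqueness.
The decomposition is $\cS$-linear, since $\cS$ and its dense subalgebra $\cH$ have the
same image in $\End(V_\xi)$.

It remains to see that the summands of $\pi(\xi)$ make up $\hat\cS_{\cW\xi}$. They have
central character $\cW\xi$. Conversely, any irreducible tempered representation is a
summand of $\pi(\eta)$ for some $\eta\in\Xi_u$ \cite[Theorem 3.19]{DO1}. If its central
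character is $\cW\xi$ then $\eta\in\cW\xi$, and $\pi(\eta)\simeq\pi(\xi)$ by Theorem
\ref{thm:int}.
\end{proof}

\subsection{Final remarks}
\subsubsection{Disjointness}
The description of the center of $\cS$ is a consequence of the Fourier isomorphism. It
served above only to give a meaning to $\hat\cS_{\cW\xi}$. The fact that different orbits
$\cW\xi$ give disjoint sets of summands can be seen without it. Suppose that $\pi(\xi)$
and $\pi(\eta)$ have a common summand, where $\xi=(P,\delta,t)$ and $\eta=(Q,\delta',t')$
are in $\Xi_u$. There are then nonzero homomorphisms in both directions. The proof of
Lemma \ref{lem:bruhat} reaches $w(Q)\subset R_{P,+}$ before using $|P|=|Q|$, so
$|Q|\leq|P|$, and equality holds by symmetry. Lemma \ref{lem:bruhat}(i) now gives
$\eta\in\cW\xi$.

\subsubsection{Further results of Delorme and Opdam}
It is also shown in \cite{DO2} that $c$ has simple poles along the mirrors, that $R_\xi$
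is an integral root system, and that the class of $\gamma_\xi$ is trivial for irreducible
root data of classical type. These statements are not part of Theorem \ref{thm:main}, and
they are neither used nor reproved here.

\begin{thebibliography}{DO2}
\bibitem[Ba]{Ba} D. Ban, \emph{Linear independence of intertwining operators},
J. Algebra \textbf{271} (2004), 749--767.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of
reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977),
441--472.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI},
Hermann, Paris, 1968.

\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible
representations of $p$-adic reductive groups}, unpublished notes.

\bibitem[Ch]{Ch} C. Chevalley, \emph{Invariants of finite groups generated by
reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

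\bibitem[DO1]{DO1} P. Delorme and E. M. Opdam, \emph{The Schwartz algebra of an affine
Hecke algebra}, J. reine angew. Math. \textbf{625} (2008), 59--114.

\bibitem[DO2]{DO2} P. Delorme and E. M. Opdam, \emph{Analytic R-groups of affine Hecke
algebras}, J. reine angew. Math. \textbf{658} (2011), 133--172; arXiv:0909.1227.

\bibitem[Ke]{Ke} C. D. Keys, \emph{On the decomposition of reducible principal series
representations of $p$-adic Chevalley groups}, Pacific J. Math. \textbf{101} (1982),
351--388.

\bibitem[KS]{KS} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple
groups, II}, Invent. Math. \textbf{60} (1980), 9--84.

\bibitem[Luo]{Luo} C. Luo, \emph{Knapp--Stein dimension theorem for finite central
covering groups}, Pacific J. Math. \textbf{306} (2020), 265--280.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

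\bibitem[O]{O} E. M. Opdam, \emph{On the spectral decomposition of affine Hecke
algebras}, J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[OS]{OS} E. M. Opdam and M. Solleveld, \emph{Extensions of tempered
representations}, Geom. Funct. Anal. \textbf{23} (2013), 664--714; arXiv:1105.3802.

\bibitem[S]{S} A. J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic
groups}, Proc. Amer. Math. Soc. \textbf{68} (1978), 243--246; correction, ibid.
\textbf{76} (1979), 169--170.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003),
235--333.
\end{thebibliography}
\end{document}
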